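\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\newtheorem*{question}{Question}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
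\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\height}{ht}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{The index of locally soluble superelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The index of a superelliptic curve $y^m=f(x)$ over $\Q$, with $f$ squarefree of degree $d\geq 3$, divides $\gcd(m,d)$. We give asymptotic lower bounds for the number of these curves that have points everywhere locally and have index equal to $\gcd(m,d)$. When $\gcd(m,d)$ is a power of $2$, they form a positive proportion of all such curves ordered by height. This extends a theorem of Bhargava--Gross--Wang on hyperelliptic curves. For arbitrary $m$ and $d$ we prove the same bound up to a power of the logarithm of the height. The Jacobians of these curves have an element of order $\gcd(m,d)$ in their Tate--Shafarevich groups.
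\end{abstract}

\maketitle

\section{Introduction}

Let $C/\Q$ be a smooth projective geometrically integral curve. Its \textit{index} $I(C)$ is the greatest common divisor of the degrees $[\Q(P):\Q]$ of its algebraic points. We call $C$ \textit{locally soluble} if $C(\Q_v)\neq\emptyset$ for every place $v$. If such a curve has $I(C)>1$, then the Hasse principle fails for $C$ over every number field whose degree is not a multiple of $I(C)$. One would like to know how often this happens.

Bhargava--Gross--Wang \cite{BGW} proved that in each genus $g\geq1$ a positive proportion of locally soluble hyperelliptic curves over $\Q$ have index $2$; see \cite{BSWglobal} for other global fields. Their proof counts $2$-covers using pencils of quadrics, and so it detects only whether the index is even.

For $m\geq2$ and $d\geq3$, consider the superelliptic curve with affine equation
\begin{equation}\label{eq:sec}
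C_f\colon y^m=f(x)=\sum_{i=0}^d c_ix^i,
\end{equation}
where $f\in\Z[x]$ is squarefree of degree $d$. The fibers of $x$ and $y$ show that $I(C_f)\mid\gcd(m,d)$. Working in the Diophantine stability program of Mazur--Rubin \cite{MR}, Beneish--Keyes \cite{BK} showed for $d\geq m$ that the points of $C_f$ generate many fields of each large degree $n$ divisible by $\gcd(m,d)$. They asked whether points of the remaining degrees are scarce, and in particular whether the theorem of \cite{BGW} has an analogue for $m>2$ \cite[\S7]{BK}. A positive proportion of the curves \eqref{eq:sec} are locally soluble \cite{BKlocal}, and for these any obstruction must be global. Creutz \cite[Example 7.3]{Creutz} found a curve of index $3$ with $(m,d)=(3,6)$, and the genus one case $m=d=3$ is accessible through $3$-isogeny Selmer groups (see \cite{ABS}).

Put $\height(f)=\max|c_i|$. For a divisor $e$ of $\gcd(m,d)$, we define the counting function
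\[
\cN_{m,d}(H,e)=\#\left\{f:\height(f)\leq H,\ C_f\text{ is locally soluble},\ e\mid I(C_f)\right\}.
\]
There are $\asymp H^{d+1}$ polynomials in all. Our first result shows that the $2$-part of the index is as large as possible for a positive proportion of them.

\begin{theorem}\label{thm:two}
Fix $m\geq2$ and $d\geq3$, and let $e$ be a power of $2$ dividing $\gcd(m,d)$. Then as $H\to\infty$,
\[
\cN_{m,d}(H,e)\gg H^{d+1}.
\]
In particular, if $\gcd(m,d)$ is a power of $2$, then a positive proportion of the curves \eqref{eq:sec} are locally soluble and have index exactly $\gcd(m,d)$.
\end{theorem}

For general $m$ and $d$ we lose a power of a logarithm.

\begin{theorem}\label{thm:all}
Fix $m\geq2$ and $d\geq3$. There is a constant $A=A(m,d)$ such that as $H\to\infty$,
\[
\cN_{m,d}\big(H,\gcd(m,d)\big)\gg\frac{H^{d+1}}{(\log H)^A}.
\]
\end{theorem}

On a locally soluble curve every rational divisor class contains a rational divisor, by the Hasse principle for the Brauer group. The torsor $\Pic^1(C)$ therefore has order $I(C)$ in the Tate--Shafarevich group of the Jacobian $J_C$, and we obtain the following.

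\begin{corollary}\label{cor:sha}
Let $e=\gcd(m,d)$. The group $\Sha(J_{C_f}/\Q)$ has an element of order $e$ for $\gg H^{d+1}/(\log H)^A$ polynomials $f$ of height at most $H$, and for a positive proportion of them if $e$ is a power of $2$.
\end{corollary}

\begin{remark}
We record some comments on these statements.
\begin{enumerate}[label=(\roman*)]
\item Both theorems are unconditional. Theorem \ref{thm:all} falls short of a positive proportion when $\gcd(m,d)$ has an odd prime factor; Section \ref{sec:odd} explains what is missing.
\item The curves counted in Theorem \ref{thm:all} have no points at all of degree $n$ when $\gcd(m,d)\nmid n$. The divisibility hypothesis in \cite[Theorem 1]{BK} is thus necessary for every $(m,d)$ with $d\geq3$, even among locally soluble curves.
\item For $m=2$, Theorem \ref{thm:two} is \cite[Theorem 1]{BGW}, which we do not use. The cases $e\geq4$ require us to exclude points of even degree. For instance, a positive proportion of the plane quartics $y^4=f(x)$ are locally soluble and have index $4$.
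\end{enumerate}
\end{remark}

The strategy is to construct a ray class character $\chi$ of order $e$ of the field $L=\Q[x]/(f)$, and then to twist the curve to $y^m=bf(x)$ so that Artin reciprocity for $\chi$ forces $e$ to divide the degree of every point. This obstruction is dual to the $x-\theta$ descent of Poonen--Schaefer \cite{PS} and Creutz \cite{Creutz}. For $e=2$ it is the Brauer--Manin obstruction of Creutz--Viray \cite{CV} and Creutz--Srivastava \cite{CS}. Our use of twisting primes follows Mazur--Rubin \cite{MRtwists}, and the way they change the obstruction is analogous to the variation of the Cassels--Tate pairing studied by Smith \cite{Smith} and Morgan \cite{Morgan}.

Twisting multiplies the height by $b$, so a positive proportion requires $b$ to stay \textit{bounded} as $f$ varies. We need a Chebotarev theorem at bounded primes for most $f$, and we prove one for quadratic characters of $L$ by realizing them as rational points of a Lagrangian Grassmannian. The same count shows that the $2$-torsion in the class group of $L$ is bounded on average for our polynomials of even degree. Bounds of this kind, with explicit constants, are due to Ho--Shankar--Varma \cite{HSV} in odd degree and to Swaminathan \cite{Swaminathan} for a fixed leading coefficient. The latter paper also announces joint work with Bhargava and Shankar on varying leading coefficients, by a different method.

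The paper is laid out as follows. Section \ref{sec:strategy} illustrates the strategy and sets up our family of polynomials. In Section \ref{sec:local} we define the obstruction and compute its local invariants, and in Section \ref{sec:chi} we construct $\chi$. Section \ref{sec:lagr} counts Lagrangian subspaces, and Section \ref{sec:quad} applies this to quadratic characters. Section \ref{sec:linnik} treats characters of arbitrary order. Both theorems are proved in Section \ref{sec:bounds}, and Section \ref{sec:odd} discusses the odd part of the index.

\section{The twisting strategy}\label{sec:strategy}

The mechanism can already be seen on a plane cubic.

\begin{Example}\label{ex:one}
Let $L=\Q(\omega)$ with $\omega^3=\omega+1$. Its ring of integers $\Z[\omega]$ has class number one and unit group $\pm\omega^{\Z}$. Put $G(X,Z)=X^3-XZ^2-Z^3$ and
\[
f(x)=\tfrac1{55}G(17x+55,x)=89x^3+866x^2+2805x+3025.
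\]
The twist $y^3=bf(x)$ is the cubic $55Y^3=bG(X,Z)$. For $b=1$ it has the point $(X,Y,Z)=(4,1,-3)$. For $b=7$ it is locally soluble, since $G$ has a simple root modulo $5$, $7$, $11$ and $23$, the point $(0,-1,1)$ is smooth modulo $3$, and the reduction is good elsewhere.

Suppose that for $b=7$ there is a rational point, with $X,Z$ coprime integers. The degree one primes above $5$, $7$, $11$ are generated by $\omega-2$, $\omega+2$, $2\omega-1$, so
\[
X-\omega Z=\omega^j(\omega-2)(2\omega-1)(\omega+2)^2\beta^3 .
\]
For $q=5,11$, reduce modulo the degree two prime above $q$, and let $\log_q\colon\F_{q^2}^\times\to\Z/3\Z$ be the homomorphism with $\log_q\omega=1$. The left side becomes an $\F_q^\times$-multiple of $\omega-2$ when $q=5$, and of $2\omega-1$ when $q=11$. We compute
\[
\log_5(2\omega-1)=\log_5(\omega+2)=2,\qquad \log_{11}(\omega-2)=2,\qquad\log_{11}(\omega+2)=1.
\]
This gives both $j\equiv0$ and $j\equiv2\pmod 3$. Hence $y^3=7f(x)$ has no rational point, and its index is $3$.
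\end{Example}

We will carry this out for a positive proportion of $f$. Throughout, $S$ is a finite set of primes containing all $p\leq d$.

\begin{Definition}[$\cF_S$]
Let $\cF_S$ be the set of primitive $f\in\Z[x]$ of degree $d$ with Galois group $S_d$ such that $p^2\nmid\Disc f$ for all $p\notin S$. Let $\cF_S(H)$ consist of its members of height at most $H$.
\end{Definition}

Upper and lower densities are always computed by counting up to height $H$ and dividing by $H^{d+1}$. For $f\in\cF_S$ we write $L=L_f=\Q(\theta)$ with $f(\theta)=0$, $\wt L$ for the Galois closure, $L_v=L\otimes\Q_v$, and $F(X,Z)=Z^df(X/Z)$. Let $\mathfrak d$ be the different of $L$ and $\mathfrak c=\cO_L\cap\theta^{-1}\cO_L$ the denominator of $\theta$, which has norm $|c_d|$ by Gauss's lemma.

A prime $\ell$ has \textit{type} $(d_1,\dots,d_r)$ if $f\bmod\ell$ is squarefree of degree $d$ with irreducible factors of these degrees. We use only the type $(1,d-1)$ and, when $d\geq4$, the type $(1,1,d-2)$. The degree one primes of $L$ above $\ell$ are then called $\fl$ and $\fl_1,\fl_2$, respectively.

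\begin{Lemma}\label{lem:structure}
Let $f\in\cF_S$ and $p\notin S$. Factor $F=\prod_{w\mid p}F_w$ into irreducible forms over $\Z_p$. The reductions of the $F_w$ are pairwise coprime. Each is irreducible and $w$ is unramified, except that one $w$ may be ramified with $F_w$ quadratic. In particular some $w\mid p$ is unramified. If $d$ is even, then $f'(\theta)\mathfrak d^{-1}$ has even valuation at every $w\mid p$.
\end{Lemma}

\begin{proof}
Since $p>d$, a substitution in $\mathrm{GL}_2(\Z_p)$ makes the leading coefficient a unit. It multiplies $f'(\theta)$ by a unit times a $(d-2)$-th power. Now $\Z_p[\theta]$ has discriminant of valuation at most $1$. So it is maximal, $f'(\theta)$ generates its different, and the rest is the Dedekind--Kummer theorem.
\end{proof}

\begin{Lemma}\label{lem:soluble}
If $f$ has a root in $\Q_v$, then $C_{bf}(\Q_v)\neq\emptyset$ for every nonzero integer $b$. There is also a constant $p_0=p_0(m,d)\geq\max(m,d)$ such that $C_{bf}(\Q_p)\neq\emptyset$ whenever $f\in\cF_S$, $p\notin S$, $p>p_0$ and $p\nmid b$.
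\end{Lemma}

\begin{proof}
A root gives a point with $y=0$. For the second claim, $F\bmod p$ has a simple root in $\mathbb P^1(\overline\F_p)$ by Lemma \ref{lem:structure}. If this root is $\infty$, it lifts to a root of $f$ in $\Q_p$. Otherwise $y^m-bf(x)$ is absolutely irreducible modulo $p$ by Eisenstein's criterion, and we apply the Weil bound and Hensel's lemma.
\end{proof}

To see that $\cF_S$ is large, we use the following special case of a tail estimate.

\begin{Theorem}[Bhargava--Shankar--Wang, {\cite[Theorem 5]{BSW}}]\label{thm:BSW}
The number of $f\in\Z[x]$ of degree $d$ and height at most $H$ such that $p^2\mid\Disc f$ for some prime $p>H^{1/2}$ is $o(H^{d+1})$.
\end{Theorem}

\begin{Lemma}\label{lem:density}
For each $p\in S$ fix a nonempty open set of primitive polynomials of degree $d$ over $\Z_p$. The $f\in\cF_S$ that lie in these sets and have a real root have positive lower density.
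\end{Lemma}

\begin{proof}
Shrink the open sets to residue classes and impose $c_0c_d<0$. The proportion of $f\bmod p^2$ with $p^2\mid\Disc f$ is less than $1$ and is $O(p^{-2})$. So the conditions at the primes $p\leq z$ define a set whose density is bounded below independently of $z$. The primes in $(z,H^{1/2}]$ remove $O(H^{d+1}/z)$ polynomials. The larger primes remove $o(H^{d+1})$ by Theorem \ref{thm:BSW}, as does the condition on the Galois group by Hilbert's irreducibility theorem.
\end{proof}

\begin{Lemma}\label{lem:types}
Let $\cP$ be a set of primes, each large in terms of $d$ and at most $H^{1/4}$. For all but $O(H^{d+1}/\#\cP)$ polynomials of height at most $H$, each of our two types occurs for at least $\#\cP/(4d)$ primes in $\cP$.
\end{Lemma}

\begin{proof}
The two types occur modulo $\ell$ with probabilities $\frac1{d-1}+O(\frac1\ell)$ and $\frac1{2(d-2)}+O(\frac1\ell)$. The events at two distinct primes have covariance $O(H^{-1/2})$, so Chebyshev's inequality applies.
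\end{proof}

\section{Local invariants}\label{sec:local}

Fix $e\mid\gcd(m,d)$, a polynomial $f\in\cF_S$, and an integer $b\geq1$. By a \textit{character} we mean a continuous homomorphism $\chi\colon\A_L^\times/L^\times\to\Z/e\Z$, which we also view as a character of the absolute Galois group $G_L$. We write $\chi_v$ for its restriction to $L_v^\times$, and $\chi(\mathfrak a)$ for its value on an ideal prime to its conductor. We call $\chi$ \textit{admissible} if it vanishes on $\A_\Q^\times$. For a finite extension $k/\Q_v$, let $N_k$ be the norm from $k\otimes L$ to $L_v$.

\begin{Definition}[Local invariant]
An admissible character $\chi$ has \textbf{invariant} $t\in\Z/e\Z$ at $v$ for the twist $b$ if
\[
\chi_v\big(N_k(x-\theta)\big)=[k:\Q_v]\,t
\]
for every finite extension $k/\Q_v$ and every $x\in k$ with $bf(x)\in k^{\times e}$.
\end{Definition}

For example, if $\chi_v=0$ then $\chi$ has invariant $0$ at $v$ for every $b$.

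\begin{Proposition}\label{prop:obstruction}
Suppose that an admissible character has an invariant $t_v$ for $b$ at every place $v$, with almost all $t_v=0$. If $\sum_vt_v$ generates $\Z/e\Z$, then $e\mid I(C_{bf})$.
\end{Proposition}

\begin{proof}
Let $(x,y)$ be an affine point with $y\neq0$, generating a field $K$ of degree $n$. Then $bf(x)=y^m$ is an $e$-th power. The element $\beta=N_{K\otimes L/L}(x-\theta)$ lies in $L^\times$, so
\[
0=\chi(\beta)=\sum_v\sum_{u\mid v}\chi_v\big(N_{K_u}(x-\theta)\big)=n\sum_vt_v,
\]
where $u$ runs over the places of $K$. Hence $e\mid n$. Every rational divisor is linearly equivalent to one supported on such points.
\end{proof}

We compute invariants at three kinds of primes $p$. Given $k$ and $x$ as in the definition, write $x=X/Z$ with $X,Z\in\cO_k$ coprime, and set $\gamma=N_k(X-\theta Z)$. Then $bF(X,Z)\in k^{\times e}$ because $e\mid d$, and $\chi_p(\gamma)=\chi_p(N_k(x-\theta))$ by admissibility.

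If $p\nmid e$, then principal units are $e$-th powers. The norm of a unit through a totally ramified extension of degree $i$ is congruent to an $i$-th power. So for $p\nmid e$ and an unramified \'etale $\Q_p$-algebra $E$,
\begin{equation}\label{eq:norm}
N_{k\otimes E/E}(\text{unit})\in E^{\times e}\quad\text{whenever $e$ divides the ramification index of $k$.}
\end{equation}

\begin{Lemma}\label{lem:good}
Let $p\notin S$ and $p\nmid b$, and let $\chi$ be admissible and unramified above $p$. Then $\chi$ has invariant $-\chi(\mathfrak c_p)$ at $p$, where $\mathfrak c_p$ is the $p$-part of $\mathfrak c$. This does not depend on $b$, and it is zero if $p\nmid c_d$.
\end{Lemma}

\begin{proof}
Let $w\mid p$ have residue degree $\deg w$, and let $k$ have residue degree $r$ and normalized valuation $v_k$. Taking the norm of $\gamma$ from $L_w$ to $\Q_p$ gives
\[
\deg w\cdot\big(w(\gamma)+[k:\Q_p]\,w(\mathfrak c)\big)=r\cdot v_k\big(F_w(X,Z)\big).
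\]
By Lemma \ref{lem:structure}, at most one $F_w(X,Z)$ is a nonunit, so each $v_k(F_w(X,Z))$ is divisible by $e$. If it is nonzero, then $F_w$ has a root in the residue field of $k$, so $\deg w\mid r$. In all cases $w(\gamma)\equiv-[k:\Q_p]w(\mathfrak c)\pmod e$.
\end{proof}

\begin{Lemma}\label{lem:twist}
Let $\ell\notin S$ divide $b$ exactly once, and let $\chi$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item If $\ell$ has type $(1,d-1)$ and $\chi$ is unramified above $\ell$, then $\chi$ has invariant $-\chi(\fl)$ at $\ell$.
\item Suppose $\ell$ has type $(1,1,d-2)$, and let $\rho_1,\rho_2$ be the roots of $f$ in $\Q_\ell$. In $L_\ell=\Q_\ell\times\Q_\ell\times\Q_\ell(\theta')$, set
\[
\zeta_b=\left(\frac1{bf'(\rho_1)(\rho_2-\rho_1)},\ bf'(\rho_2)(\rho_1-\rho_2),\ \frac{\rho_1-\theta'}{\rho_2-\theta'}\right).
\]
If $\chi_\ell(\zeta_b)=0$, then $\chi$ has an invariant at $\ell$, which depends on $b$ only modulo $\Q_\ell^{\times e}$.
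\end{enumerate}
\end{Lemma}

\begin{proof}
For $w\mid\ell$, let $\rho$ be the image of $\theta$ in $L_w$. The algebra $L_w\otimes L$ is the product of a factor $L_w$, in which $\theta=\rho$, and a complementary factor. Let $\delta_w\in L_\ell^\times$ be the norm of the element
\begin{equation}\label{eq:branch}
\big((bf'(\rho))^{-1},\ \rho-\theta\big).
\end{equation}
Under the embedding sending $\theta$ to a root $\theta_i$, the product $\prod_w\delta_w$ becomes
\[
(bf'(\theta_i))^{-1}\prod_{j\neq i}(\theta_j-\theta_i)=(-1)^{d-1}(bc_d)^{-1}.
\]
So this product is a scalar, and $\sum_w\chi_\ell(\delta_w)=0$.

Put $t=\chi_\ell(\delta_\fl)=-\chi(\fl)$ in case (i). In case (ii) we have $\zeta_b=\delta_{\fl_1}/\delta_{\fl_2}$, and we put $t=\chi_\ell(\delta_{\fl_1})=\chi_\ell(\delta_{\fl_2})$. In both cases $\chi_\ell(\delta_w)=t\deg w$ for all $w$ but one. Since $dt=0$, this holds for the last $w$ too.

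Now take $k$ and $x$. If $F(X,Z)$ is a unit, then $e\mid v_k(b)$, which is the ramification index of $k$. Thus $\chi_\ell(\gamma)=0=[k:\Q_\ell]t$ by \eqref{eq:norm}. Otherwise $x$ is integral, and by Hensel's lemma it is congruent to a root $\rho\in k$ of $f$, which generates some $L_w$. Up to principal units, $f(x)$ equals $(x-\rho)f'(\rho)$, and $x-\theta$ equals $\rho-\theta$ in the complementary factor. Hence $x-\theta$ agrees with \eqref{eq:branch} modulo $e$-th powers, and
\[
\chi_\ell(N_k(x-\theta))=[k:L_w]\chi_\ell(\delta_w)=[k:\Q_\ell]t.\qedhere
\]
\end{proof}

At the third kind of prime, $\chi$ is free to ramify.

\begin{Definition}[Twin]
We say that $f$ has a \textbf{twin} at a prime $q>d$ if
\[
f=\big((x-a)^2-uq^2\big)g(x)
\]
over $\Z_q$, where $a\in q\Z_q$, $u$ is a nonsquare unit, and $g\bmod q$ is nonzero with $d-2$ distinct roots in $\F_q^\times$.
\end{Definition}

This is a nonempty open condition. It implies that $L$ has $d-2$ primes of degree one and one prime of degree two above $q$.

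\begin{Lemma}\label{lem:twin}
Let $e$ be odd, and suppose $f$ has a twin at a prime $q\equiv-1\pmod e$ with $q\nmid b$. If $\chi$ is admissible and unramified at the degree one primes above $q$, then it has invariant $0$ at $q$.
\end{Lemma}

\begin{proof}
The irreducible factors of $F$ over $\Z_q$ are pairwise coprime modulo $q$, so each takes at $(X,Z)$ a value whose valuation is divisible by $e$. Hence the degree one primes contribute nothing to $\chi_q(\gamma)$. Let $\gamma_0$ be the component of $\gamma$ in $E=\Q_q(\sqrt u)$. We show that $\gamma_0\in E^{\times e}$.

Since $\gcd(q(q-1),e)=1$, every element of $\Z_q^\times$ is an $e$-th power. The norm $\gamma_0\bar\gamma_0$ has valuation divisible by $e$, so it is an $e$-th power. As $e$ is odd, it remains to treat $\gamma_0/\bar\gamma_0$. Writing $x=a+qx'$, this is the norm from $k\otimes E$ of
\[
\eta=\frac{x'-\sqrt u}{x'+\sqrt u}.
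\]
If $x'$ is not integral, then $\eta$ is a principal unit. Suppose $x'$ is integral. Then $bg(x)$ is congruent to an element of $\Z_q^\times$, so $q^2(x'^2-u)\in k^{\times e}$. If $x'^2-u$ is a unit, then $\eta$ is a unit and \eqref{eq:norm} applies. Otherwise $k$ contains $E$, and the two components of $\eta$ in $k\times k$ are $((x'^2-u)/4u)^{\pm1}$ up to principal units. These equal $q^{\mp2}$ modulo $e$-th powers, so their norms cancel.
\end{proof}

\begin{Example}
Return to Example \ref{ex:one}, where $f$ has twins at $5$ and $11$. The function $\log_5-\log_{11}$ vanishes on units, so it defines an admissible character $\chi$ ramified at the two primes of degree two. The prime $7$ has type $(1,2)$, and $\chi(\fl)\neq0$ for $\fl=(\omega+2)$. By Lemma \ref{lem:twist}, twisting by $7$ changes the sum of the invariants.
\end{Example}

\section{Construction of $\chi$}\label{sec:chi}

We call a character \textit{generic} if, for each prime $p\mid e$, the restriction of $\chi\bmod p$ to $G_{\wt L}$ is not invariant under conjugation by $G_\Q$. We construct generic characters separately for odd $e$ and for powers of $2$.

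\subsection{Odd order}

\begin{Proposition}\label{prop:odd}
Let $e>1$ be odd, and suppose $f\in\cF_S$ has a root in $\Q_p$ for each $p\in S$. Let $Q$ be a set of primes $q\equiv-1\pmod e$ at which $f$ has a twin. Let $\Sigma\ni\infty$ be a set of places disjoint from $Q$ with $d\cdot\#\Sigma<\#Q$. Then there is a generic admissible character with $\chi_v=0$ for $v\in\Sigma$, which is unramified away from the degree two primes above $Q$.
\end{Proposition}

\begin{proof}
Take the ray class group of $L$ whose modulus is the product of these degree two primes, and divide by the classes of the primes above $\Sigma$. The resulting finite group contains the quotient of $\prod_{q\in Q}\F_{q^2}^\times$ by the $\Sigma$-units of $L$. The product surjects onto $(\Z/e\Z)^{\#Q}$, while the $\Sigma$-units have at most $d\cdot\#\Sigma$ generators. So $e$ divides the exponent of the group, which therefore has a surjection $\chi$ to $\Z/e\Z$. This character is admissible, since $\A_\Q^\times=\Q^\times\R_{>0}\widehat\Z^\times$ and each $\F_q^\times$ has order prime to $e$.

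Suppose $\chi\bmod p$ is invariant on $G_{\wt L}$. For odd $p$, both $H^2(S_d,\Z/p\Z)$ and $H^1(S_{d-1},\Z/p\Z)$ vanish. By inflation-restriction, $\chi\bmod p$ is then the restriction of a character of $G_\Q$ of order $p$. That character is ramified at some prime $r\equiv0,1\pmod p$, and so $r\notin Q$. Some prime of $L$ above $r$ is unramified over $\Q$, by hypothesis or by Lemma \ref{lem:structure}. Then $\chi$ is ramified at this prime, a contradiction.
\end{proof}

\subsection{Order a power of $2$}

Now let $e\geq2$ be a power of $2$, so that $d\geq4$ is even. Here we let $\chi$ ramify at two primes dividing $b$. Define the finite group
\[
L(S,e)=\{\beta\in L^\times/L^{\times e}: e\mid w(\beta)\text{ for all primes $w$ not above }S\}.
\]
It is an extension of the $e$-torsion in the $S$-class group by the $S$-units modulo $e$-th powers, so
\begin{equation}\label{eq:rank}
\#L(S,e)\leq\#L(S,2)^{\log_2e}.
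\end{equation}
For $\alpha$ of even valuation at $w$, let $(\frac\alpha w)$ be $1$ if $\alpha$ is a square in $L_w$ and $-1$ otherwise.

\begin{Definition}[Chain]
Distinct primes $q_1,\dots,q_r\notin S$ form a \textbf{chain} for $f$ if each $q_i$ is $1$ modulo $e$, has type $(1,1,d-2)$, and its degree one primes $\fl_1,\fl_2$ satisfy
\[
\left(\frac\alpha{\fl_1}\right)=\left(\frac\alpha{\fl_2}\right)\quad\text{for all }\alpha\in L(S\cup\{q_1,\dots,q_{i-1}\},2).
\]
\end{Definition}

\begin{Proposition}\label{prop:even}
Suppose $f\in\cF_S$ has a chain of length greater than $\#L(S,e)$. Then there are two primes $q,q'$ in the chain, an integer $a$ prime to $qq'$, and a generic admissible character $\chi$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\chi_v=0$ for $v\in S\cup\{\infty\}$, and $\chi$ is unramified away from $q$ and $q'$.
\item For all $b=qq'b'$ with $b'\equiv a\pmod{qq'}$, the character $\chi$ has invariants at $q$ and $q'$, independent of $b'$.
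\item The character $\chi\bmod2$ cuts out $L(\sqrt\alpha)$, where $\alpha\in L(S\cup\{q,q'\},2)$ and $\alpha\notin\Q^\times L^{\times2}$.
\end{enumerate}
\end{Proposition}

Varying $b'$ will change $\chi_q(\zeta_b)$ only by even amounts, so we first need to control its parity. For $\alpha\in L^\times$, let $V_\alpha$ be the $\Q$-vector space $L$ with the symmetric form
\begin{equation}\label{eq:form}
\langle u,v\rangle=\Tr_{L/\Q}\big(\alpha uv/f'(\theta)\big).
\end{equation}
The next lemma is an elementary counterpart of the isotropy of global classes in Poonen--Rains \cite{PR}.

\begin{Lemma}\label{lem:parity}
Let $T$ be a finite set of primes of type $(1,1,d-2)$ outside $S$. Suppose $\alpha\in L^\times$ has square norm, is a square in $L_v$ for $v\in S\cup\{\infty\}$, and has odd valuation exactly at the degree one primes above $T$. For $q\in T$, let $\alpha_1,\alpha_2\in\Q_q$ be the components of $\alpha$ at these primes. Then the condition
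\begin{equation}\label{eq:hyp}
-\alpha_1\alpha_2f'(\rho_1)f'(\rho_2)\in\Q_q^{\times2}
\end{equation}
fails for an even number of $q\in T$.
\end{Lemma}

\begin{proof}
The spaces $V_\alpha$ and $V_1$ have the same determinant, and they are isometric at the places in $S\cup\{\infty\}$. By Lemma \ref{lem:structure}, if $w$ is not above $S$ and $w(\alpha)$ is even, then the summand $L_w$ contains a unimodular lattice. So the two spaces are isometric at every $p\notin S\cup T$.

At $q\in T$, the space $V_\alpha$ is the sum of a unimodular space and the diagonal form with entries $\alpha_i/f'(\rho_i)$, both of odd valuation. By Springer's theorem on residue forms, it is isometric to $V_1$ exactly when this binary form is hyperbolic, which is condition \eqref{eq:hyp}. The product formula for Hasse invariants finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
We use the criterion of Gras--Munnier \cite{GM} in the following form. Let
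\[
U=\prod_{v\in S\cup\{\infty\}}L_v^\times\times\prod_{p\notin S}(\cO_L\otimes\Z_p)^\times.
\]
Since $\Z/e\Z$ is injective over itself, a continuous homomorphism $U\to\Z/e\Z$ extends to a character if it vanishes on $U\cap L^\times\A_L^{\times e}$. An element of this intersection is $\beta z^e$ with $\beta\in L(S,e)$.

For each $q$ in the chain, choose $\psi_q\colon\Q_q^\times\to\Z/e\Z$ surjective on $\Z_q^\times$. Put $\lambda_q(z)=\psi_q(z_1/z_2)$, where $z_1,z_2$ are the components of the id\`ele $z$ at the degree one primes above $q$. By the pigeonhole principle, $\lambda_q$ and $\lambda_{q'}$ agree on $L(S,e)$ for some $q$ and some later $q'$. Let $\chi$ extend the restriction of $\lambda_q-\lambda_{q'}$ to $U$. It satisfies (i), and it is admissible because it vanishes on $\R_{>0}\widehat\Z^\times$.

Let $\chi\bmod2$ cut out $L(\sqrt\alpha)$. Admissibility implies that $\alpha$ has square norm, so $\alpha$ satisfies the hypotheses of Lemma \ref{lem:parity} with $T=\{q,q'\}$. Now $q$ is unramified in $\wt L$, and $\alpha$ has odd valuation at some primes of $\wt L$ above $q$ and even valuation at others. This proves (iii) and shows that $\chi$ is generic.

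We claim that \eqref{eq:hyp} holds for $\alpha$ at both primes. By the definition of a chain, $\lambda_q\bmod2$ vanishes on $L(S,2)$. The construction above with $e=2$ therefore gives an element $\beta$ satisfying the hypotheses of Lemma \ref{lem:parity} with $T=\{q\}$. Then $\alpha\beta$ satisfies them with $T=\{q'\}$, so \eqref{eq:hyp} holds for $\alpha\beta$ at $q'$. Since $q'$ comes after $q$ in the chain, $\beta_1\beta_2$ is a square in $\Q_{q'}$. Hence \eqref{eq:hyp} holds for $\alpha$ at $q'$, and then at $q$ by Lemma \ref{lem:parity}.

Suppose $q$ divides $b$ exactly once. The parity of $\chi_q(\zeta_b)$ is given by the product of Hilbert symbols
\[
\big(\alpha_1,\,bf'(\rho_1)(\rho_2-\rho_1)\big)_q\,\big(\alpha_2,\,bf'(\rho_2)(\rho_1-\rho_2)\big)_q,
\]
as the third component contributes trivially. For $y,z$ of odd valuation, $(y,z)_q$ is the quadratic symbol of $-yz$. So the product is $1$ by \eqref{eq:hyp}, and $\chi_q(\zeta_b)$ is even. Multiplying $b$ by a unit $u$ subtracts $2\psi_q(u)$ from $\chi_q(\zeta_b)$. Thus $\chi_q(\zeta_b)=0$ when $b'$ lies in a suitable invertible class modulo $q$. The same holds at $q'$, and Lemma \ref{lem:twist} gives (ii).
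\end{proof}

\section{Counting Lagrangians}\label{sec:lagr}

Give $\Q^{2d}$ the symplectic form with standard basis $\mathbf v_1,\dots,\mathbf v_d,\mathbf v_1^*,\dots,\mathbf v_d^*$. Let $\cX$ be the set of primitive vectors in $\bigwedge^d\Z^{2d}$ that span the top exterior power of a Lagrangian subspace, and let $\cX(\F_\ell)$ be the analogous set of nonzero vectors over $\F_\ell$. Franke--Manin--Tschinkel \cite{FMT} counted such vectors using Eisenstein series. We need upper bounds that are uniform in the metric, and we get them from the constant terms of the same series.

Let $B\subset\mathrm{Sp}_{2d}$ be the Borel subgroup stabilizing each span $\langle\mathbf v_1,\dots,\mathbf v_i\rangle$. Its orbits on the Lagrangians are the Bruhat cells. They are indexed by subsets $I\subseteq\{1,\dots,d\}$, with base points
\[
\Lambda_I=\langle\mathbf v_i^*\ (i\in I),\ \mathbf v_i\ (i\notin I)\rangle.
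\]
Let $\cX_I\subset\cX$ be the corresponding subset and $\xi_I$ a vector representing $\Lambda_I$. The cell is a principal homogeneous space for the group $U_I$ generated by the positive root groups that move $\Lambda_I$. The \textit{big cell} is the one with $I=\{1,\dots,d\}$.

For real $a_1\geq\dots\geq a_d\geq1$, let $a$ act by $a\mathbf v_i=a_i\mathbf v_i$ and $a\mathbf v_i^*=a_i^{-1}\mathbf v_i^*$. Let $\Delta_I(a)$ be the product of the values at $a$ of the roots in $U_I$, and put
\[
\mu_I(a)=\|a^{-1}\xi_I\|=\prod_{i\in I}a_i\prod_{i\notin I}a_i^{-1},
\]
where $\|\cdot\|$ is the Euclidean norm.

\begin{Proposition}\label{prop:cells}
Let $d<s<d+1$. Uniformly in $a$ and $H>0$,
\[
\#\{\xi\in\cX_I:\|a^{-1}\xi\|\leq H\}\ll\begin{cases}H^{d+1}&\text{for the big cell,}\\ H^s\Delta_I(a)\mu_I(a)^{-s}&\text{for every other cell.}\end{cases}
\]
\end{Proposition}

\begin{proof}
Let $\|\cdot\|_\A$ be the product of the Euclidean norm and the $p$-adic maximum norms, and let $a$ act at the real place. Up to signs, we are counting $\gamma\in U_I(\Q)$ with $\|a^{-1}\gamma\xi_I\|_\A\leq H$. Let $u$ range over a fundamental domain for $U_I(\A)/U_I(\Q)$ that is the product of $U_I(\widehat\Z)$ and a bounded real set. Then $a^{-1}ua$ is bounded, so $\|a^{-1}u\gamma\xi_I\|_\A\asymp\|a^{-1}\gamma\xi_I\|_\A$. Our count is therefore
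\begin{equation}\label{eq:volume}
\ll\vol\{u\in U_I(\A):\|a^{-1}u\xi_I\|_\A\ll H\}=\Delta_I(a)\vol\{u:\|u\xi_I\|_\A\ll H/\mu_I(a)\}.
\end{equation}

Let $w$ be the shortest Weyl element with $w\Lambda_\emptyset=\Lambda_I$. In the usual coordinates $\epsilon_i$, put $\lambda=(s-d,s-d+1,\dots,s-1)$ and $s_\beta=\langle\lambda,\beta^\vee\rangle$, and let $\beta$ run over the positive roots with $w\beta<0$. The Gindikin--Karpelevich formula (see \cite{Langlands}) says that if all $s_\beta>0$, then $\int_{U_I(\R)}\|u\xi_I\|^{-s}du$ converges and
\begin{equation}\label{eq:GK}
\int_{U_I(\Q_p)}\|u\xi_I\|_p^{-s}\,du=\prod_\beta\frac{1-p^{-s_\beta-1}}{1-p^{-s_\beta}}.
\end{equation}
Each $\beta$ is $\epsilon_i+\epsilon_j$ for some $i\leq j$. We have $s_\beta=2s-2d-2+i+j$ if $i<j$, and $s_\beta=s-d-1+i$ if $i=j$. So for $s>d$ every $s_\beta$ exceeds $1$, except possibly for $\beta=2\epsilon_1$. Since $w$ keeps the roots $\epsilon_1-\epsilon_j$ positive, $w\epsilon_1<0$ forces every $w\epsilon_j<0$. Thus $2\epsilon_1$ occurs only for the big cell. For the other cells, $\int_{U_I(\A)}\|u\xi_I\|_\A^{-s}du$ converges, and \eqref{eq:volume} gives the result.

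For the big cell, $U_I$ is the additive group $\Sym_d$ of symmetric matrices. The vectors attached to $T\in\Sym_d(\Q)$ are $\pm\nu(T)u_T\xi_I$, where $\nu(T)$ is the least common denominator of the minors of $T$. Their norm is $\nu(T)\det(1+T^2)^{1/2}$. Let $r(n)$ count the $T\in\Sym_d(\Q/\Z)$ with $\nu(T)=n$. By \eqref{eq:GK},
\begin{equation}\label{eq:siegel}
\sum_nr(n)n^{-s}=\zeta(s-d)\sum_nE(n)n^{-s},\qquad\sum_n|E(n)|n^{-s}<\infty\text{ for }s>d.
\end{equation}
Hence $\sum_{n\leq Y}r(n)\ll Y^{d+1}$. The last volume in \eqref{eq:volume} is then
\[
\ll(H/\mu_I(a))^{d+1}\int_{\Sym_d(\R)}\det(1+T^2)^{-(d+1)/2}\,dT.
\]
The integral converges, and $\Delta_I=\mu_I^{d+1}$.
\end{proof}

\begin{Lemma}\label{lem:variance}
For every $\eta>0$ there is a $z$ with the following property. Let $\cP$ be a finite set of at least $z$ primes, all greater than $z$. For $\ell\in\cP$, let $\phi_\ell\colon\cX(\F_\ell)\to[-1,1]$ have sum zero. Then
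\[
\limsup_{H\to\infty}H^{-d-1}\sum_{\xi\in\cX,\ \|\xi\|\leq H}\Big(\frac1{\#\cP}\sum_{\ell\in\cP}\phi_\ell(\xi)\Big)^2\leq\eta.
\]
\end{Lemma}

\begin{proof}
By Proposition \ref{prop:cells} and its proof, at a cost of $\eta/2$ we may restrict to the big cell and to $T$ in a box $\mathcal B$ depending only on $\eta$. By positivity we then extend the sum to all $T\in\mathcal B$ with $\nu(T)\leq H$, and we expand the square. The diagonal contributes $O_{\mathcal B}(H^{d+1}/z)$. By \eqref{eq:siegel}, the number of $T$ with $\ell\mid\nu(T)$ is
\[
\ll_{\mathcal B}H^{d+1}\sum_n\frac{|E(n)|}{n^{d+1}}\cdot\frac{\gcd(n,\ell)}\ell,
\]
and this sum tends to $0$ as $\ell\to\infty$. So in the term for $\ell\neq\ell'$ we may assume that $\nu(T)$ is prime to $N=\ell\ell'$.

We claim that $(T,\nu(T))\bmod N$ is equidistributed in $\Sym_d(\Z/N\Z)\times(\Z/N\Z)^\times$, with error $o(H^{d+1})$. Modulo $\ell$ these pairs parameterize the big cell of $\cX(\F_\ell)$, whose complement has proportion $O(1/\ell)$. So $\phi_\ell$ has mean $O(1/\ell)$ there, and the claim proves the lemma.

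Write the matrices in a given class as $T=T_0+NT'$ with $T_0$ integral, so that $\nu(T)=\nu(T')$. By Weyl's criterion applied to $T'$, it suffices to show that
\[
\sum_{n\leq H}\omega(n)r_\psi(n)=o(H^{d+1}),\qquad\text{where }r_\psi(n)=\sum_{\nu(T)=n}\psi(T).
\]
Here $\omega$ is a Dirichlet character modulo $N$ and $\psi$ is a character of $\Sym_d(\R/\Z)$, not both trivial. If $\psi$ is trivial, this follows from \eqref{eq:siegel} and the bound $\sum_{n\leq Y}\omega(n)n^d\ll_N Y^d$.

Otherwise $\psi$ corresponds to a nonzero integral quadratic form $P$. The function $r_\psi$ is multiplicative, and $|r_\psi(n)|\leq r(n)\ll n^{d+1/8}$ by \eqref{eq:siegel}. We have $\nu(T)=p$ exactly when $pT$ is integral of rank one modulo $p$. So for large $p$,
\[
r_\psi(p)=\sum_{v\in\mathbb P^{d-1}(\F_p)}\ \sum_{t\in\F_p^\times}\exp\big(2\pi itP(v)/p\big)=O(p^{d-1}).
\]
Hence $\sum|r_\psi(n)|n^{-d-3/4}$ converges, which proves the claim.
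\end{proof}

\section{Quadratic characters at bounded primes}\label{sec:quad}

In this section $d\geq4$ is even. A \textit{pair} is $(f,\alpha)$ with $f\in\cF_S$, $\alpha\in L_f(S,2)$ and $\alpha\notin\Q^\times L_f^{\times2}$. For $\ell\notin S$ and any $\alpha\in L_f(S,2)$, put
\[
\varepsilon_{1,\ell}(f,\alpha)=\left(\frac\alpha\fl\right),\qquad\varepsilon_{2,\ell}(f,\alpha)=\left(\frac\alpha{\fl_1}\right)\left(\frac\alpha{\fl_2}\right)
\]
when $\ell$ has type $(1,d-1)$ and $(1,1,d-2)$, respectively. Otherwise these symbols are $0$.

\begin{Proposition}\label{prop:quad}
We have $\sum_{f\in\cF_S(H)}\#L_f(S,2)\ll_{d,S}H^{d+1}$. Moreover, for every $\eta>0$ there is a $z$ such that, for $j=1,2$ and any finite set $\cP$ of at least $z$ primes, all greater than $z$,
\begin{equation}\label{eq:moment}
\limsup_{H\to\infty}H^{-d-1}\sum_{\substack{\text{pairs }(f,\alpha)\\ \height(f)\leq H}}\Big(\frac1{\#\cP}\sum_{\ell\in\cP}\varepsilon_{j,\ell}(f,\alpha)\Big)^2\leq\eta.
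\end{equation}
\end{Proposition}

The form \eqref{eq:form} underlies the parameterizations of ideal classes by pairs of symmetric matrices in \cite{Wood,Swaminathan}. We use the graph of multiplication by $\theta$ in place of a pair of matrices, which treats all leading coefficients at once.

\subsection{From pairs to Lagrangians}

Let $M$ be an oriented lattice of rank $d$ with a nondegenerate integral symmetric form. Put $V=M\otimes\Q$ and $G=\mathrm O(V)$. Give $W=V\oplus V$ the symplectic form $\langle u,v'\rangle-\langle v,u'\rangle$, and fix a Euclidean norm on $W\otimes\R$. The map $(u,v)\mapsto xu-v$ induces a linear map
\[
\Phi\colon\textstyle\bigwedge^d(M\oplus M)\to\big(\bigwedge^dM\big)[x]=\Z[x].
\]

\begin{Lemma}\label{lem:param}
There is a finite list of lattices $M$, depending only on $d$ and $S$, with the following property. For each pair $(f,\alpha)$, some fractional ideal $\mathfrak a\subset V_\alpha$ is isometric to an $M$ in the list. Each isometry carries $\{(u,\theta u):u\in L\}$ to a Lagrangian $\Lambda\subset W$, represented by a primitive $\xi\in\bigwedge^d(M\oplus M)$ such that
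\begin{enumerate}[label=(\roman*)]
\item $\Phi(\xi)=f$, and $\xi$ determines the pair and, up to sign, the isometry;
\item $\|g^{-1}\xi\|\ll\height(f)$ for some $g\in G(\R)$;
\item if $E\subset V$ is isotropic of dimension $j\geq1$ and $\dim\Lambda\cap(E\oplus E)=j-i$, then $i\geq1$ and $(i,j)\neq(1,d/2)$;
\item for $\ell\notin S$, each symbol $\varepsilon_{1,\ell}(f,\alpha)$, $\varepsilon_{2,\ell}(f,\alpha)$ is given by a function of $\xi\bmod\ell$ with values in $\{0,\pm1\}$, whose sum over all Lagrangian vectors modulo $\ell$ is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix a representative of $\alpha$. By Lemma \ref{lem:structure}, we can choose $\mathfrak a$ so that $\mathfrak s=\alpha\mathfrak a^2\mathfrak d/f'(\theta)$ is a squarefree integral ideal supported above $S$. The dual lattice of $\mathfrak a$ is $\mathfrak a\mathfrak s^{-1}$. So $\mathfrak a$ is integral of determinant $\pm N\mathfrak s$, and there are finitely many such lattices up to isometry. The subspace $\Lambda$ is Lagrangian because $\theta$ is self-adjoint.

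(i) The lattice $\Lambda\cap(\mathfrak a\oplus\mathfrak a)$ is the graph of $\theta$ on $\mathfrak{ac}$, which has index $|c_d|$ in $\mathfrak a$. Thus $\Phi(\xi)=\pm c_d\det(x-\theta)=\pm f$, and we choose the sign of $\xi$ to get $f$. The Lagrangian determines the action of $L$ on $V$. The form then determines $\alpha$ modulo squares, and the only $L$-linear isometries of $V$ are $\pm1$.

(ii) The positive definite form $\sum_\sigma|\sigma(\alpha/f'(\theta))|\,|\sigma u|^2$, summed over the complex embeddings of $L$, is a majorant of \eqref{eq:form}. That is, \eqref{eq:form} is diagonal with entries $\pm1$ in some orthonormal basis. For this majorant, $\xi$ has length
\[
(N\mathfrak s)^{1/2}|c_d|\prod_\sigma(1+|\sigma\theta|^2)^{1/2}\ll\height(f),
\]
by the standard bound for the Mahler measure. The group $G(\R)$ permutes the majorants transitively.

(iii) View $E$ in $L$ and let $E^{(h)}=\{u:u,\theta u,\dots,\theta^hu\in E\}$. Then $i$ is the codimension of $E^{(1)}$ in $E$. It is nonzero since $L$ has no proper nonzero $\theta$-stable subspace. Suppose $(i,j)=(1,d/2)$. As $E^{(h)}$ is the kernel of $\theta^{h-1}\colon E^{(h-1)}\to E/E^{(1)}$, there is a nonzero $u\in E^{(d/2-1)}$. Then $\Tr(\alpha u^2\theta^h/f'(\theta))=0$ for $0\leq h\leq d-2$. By Euler's formula for the dual basis, $\alpha u^2\in\Q$, which is excluded.

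(iv) Define the function to be $0$ unless $\bar f=\Phi(\xi)\bmod\ell$ has the relevant type. In that case $\Lambda\bmod\ell$ is the graph of a self-adjoint operator on $M/\ell M$ with characteristic polynomial proportional to $\bar f$. For each root $\rho\in\F_\ell$ take an eigenvector $v_\rho$, and form the product of the Legendre symbols of the numbers $\bar f'(\rho)\langle v_\rho,v_\rho\rangle$. By \eqref{eq:form}, this recovers the symbol of $(f,\alpha)$.

Now fix $\bar f$ and put $R=\F_\ell[x]/(\bar f)$. The vectors with $\Phi(\xi)=\bar f$ correspond bijectively to these operators. Their orbits under $\mathrm O(M/\ell M)$ correspond to the classes $\beta\in R^\times/R^{\times2}$ for which $\Tr(\beta uv)$ has the determinant of $M/\ell M$. All the orbits have the same size, since each stabilizer is $\mu_2(R)$. The determinant condition fixes the class of $\beta$ at the nonlinear factor in terms of its classes at the linear factors, which are free. So the sum is zero.
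\end{proof}

\subsection{Counting orbits}

\begin{proof}[Proof of Proposition \ref{prop:quad}]
By Lemma \ref{lem:structure}, a rational number in $L(S,2)$ has even valuation outside $S$. So each $f$ has $O(1)$ rational classes, and in both statements we need only sum over pairs. Let $\mathrm{wt}(f,\alpha)\in[0,1]$ be $1$ for the first statement and the square in \eqref{eq:moment} for the second. We may fix $M$. Let $\Xi$ be the set of all $\xi$ arising in Lemma \ref{lem:param}, and regard $\mathrm{wt}$ as a function on $\Xi$.

Write $V$ as the sum of an anisotropic space $V_0$ and hyperbolic planes with bases $u_i,u_i^*$ for $1\leq i\leq r$. Let $A^+$ consist of the $t=(t_1\geq\dots\geq t_r\geq1)$, acting by $tu_i=t_iu_i$ and $tu_i^*=t_i^{-1}u_i^*$. By reduction theory \cite[\S\S12--15]{Borel},
\[
G(\R)=\mathrm O(M)\,\mathcal C\,\mathfrak S
\]
for a finite set $\mathcal C\subset G(\Q)$ and a Siegel set $\mathfrak S$. Each $g\in\mathfrak S$ is the product of some $t\in A^+$ and an element of a fixed compact set. The image in $A^+$ of Haar measure on $\mathfrak S$ is $\ll\delta(t)^{-1}d^\times t$, where $\delta(t)=\prod t_i^{d-2i}$, and this has finite mass. (If $r=d/2$, we arrange $t_r\geq1$ by enlarging $\mathcal C$ with the reflection exchanging $u_r$ and $u_r^*$.)

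We average as in Bhargava \cite{Bhargava}. For each pair, the bound of Lemma \ref{lem:param}(ii) holds on a left translate of a fixed compact neighborhood of the identity. Covering this translate by the sets $\gamma c\mathfrak S$ with $\gamma\in\mathrm O(M)$ and $c\in\mathcal C$, and using Lemma \ref{lem:param}(i), we obtain
\begin{equation}\label{eq:average}
\sum_{\height(f)\leq H}\mathrm{wt}(f,\alpha)\ll\sum_{c\in\mathcal C}\int_{A^+}\ \sum_{\substack{\xi\in\Xi\\ \|t^{-1}c^{-1}\xi\|\ll H}}\mathrm{wt}(\xi)\ \frac{d^\times t}{\delta(t)}.
\end{equation}

Identify $W$ with the space of Section \ref{sec:lagr} by taking
\[
\mathbf v_{2i-1}=(u_i,0),\quad\mathbf v_{2i}=(0,u_i),\quad\mathbf v_{2i-1}^*=(0,u_i^*),\quad\mathbf v_{2i}^*=(-u_i^*,0),
\]
together with a symplectic basis of $V_0\oplus V_0$. Then $t$ acts as $a=(t_1,t_1,\dots,t_r,t_r,1,\dots,1)$. We have $c^{-1}\xi=\kappa\xi'$ with $\xi'\in\cX$ and $\kappa$ in a fixed finite set of rationals. Fix $c$ and $\kappa$, and split the sum according to the cell $\cX_I$ containing $\xi'$.

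\subsubsection*{Case (i): a cell other than the big cell}
The cone $A^+$ is generated by the rays $t_1=\dots=t_j=\tau\geq1$, $t_{j+1}=\dots=t_r=1$. Fix $j$. The Lagrangians in the cell all meet $\langle\mathbf v_1,\dots,\mathbf v_{2j}\rangle$ in the same dimension $j-i$. If the cell contributes at all, then $1\leq i\leq j$ and $(i,j)\neq(1,d/2)$, by Lemma \ref{lem:param}(iii) applied to $E=c\langle u_1,\dots,u_j\rangle$.

On this ray, the dual of $\Lambda_I$ has the weights $\tau,1,\tau^{-1}$ with multiplicities $j+i$, $d-2j$, $j-i$. The roots that move $\Lambda_I$ are the weights of the symmetric square of this dual, and $\Delta_I$ is the product of those that exceed $1$. Hence
\[
\mu_I=\tau^{2i},\qquad\Delta_I=\tau^{(j+i)(j+i+1)+(j+i)(d-2j)},\qquad\delta=\tau^{j(d-j-1)},
\]
and therefore
\[
\Delta_I\,\mu_I^{-(d+1)}\,\delta^{-1}=\tau^{2j-i(d+1-i)}.
\]
We have $i(d+1-i)\geq d\geq2j$, with equality throughout only if $(i,j)=(1,d/2)$. So the exponent is negative on every ray. It follows that $\Delta_I\mu_I^{-s}\delta^{-1}$ is integrable on $A^+$ for some $s\in(d,d+1)$. By Proposition \ref{prop:cells}, the cell contributes $O(H^s)$ to \eqref{eq:average}.

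\subsubsection*{Case (ii): the big cell}
By Proposition \ref{prop:cells}, the inner sum in \eqref{eq:average} is $O(H^{d+1})$ uniformly in $t$. This proves the first statement. It also shows that the $t$ outside a large compact set contribute an arbitrarily small multiple of $H^{d+1}$. For $t$ in this compact set we have $\|\xi'\|\ll H$. For large $\ell$, the map $\xi'\mapsto\kappa c\xi'$ is a bijection on Lagrangian vectors modulo $\ell$. So by Lemma \ref{lem:param}(iv), the weight has the shape considered in Lemma \ref{lem:variance}, which gives \eqref{eq:moment}.
\end{proof}

\begin{Corollary}\label{cor:bounded}
Let $\eta>0$. Every infinite set of primes has a finite subset $\cP$, disjoint from $S$, such that all $f\in\cF_S$ outside a set of upper density at most $\eta$ satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item For each pair $(f,\alpha)$, some $\ell\in\cP$ has type $(1,d-1)$ and $(\frac\alpha\fl)=-1$.
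\item Some $\ell\in\cP$ has type $(1,1,d-2)$ and $(\frac\alpha{\fl_1})=(\frac\alpha{\fl_2})$ for all $\alpha\in L_f(S,2)$.
\end{enumerate}
\end{Corollary}

\begin{proof}
We discard three sets, each of upper density at most $\eta/3$. By Proposition \ref{prop:quad} we may assume $\#L_f(S,2)\leq R$ for some constant $R$. Let $\cP$ be a large set of large primes. By Lemma \ref{lem:types} we may assume that each type occurs at least $\#\cP/(4d)$ times. By \eqref{eq:moment} we may assume that $|\sum_\ell\varepsilon_{j,\ell}(f,\alpha)|<\#\cP/(4dR)$ for all pairs $(f,\alpha)$ and $j=1,2$. This gives (i).

A rational class has $\varepsilon_{2,\ell}=1$ at every prime of type $(1,1,d-2)$. Hence $\sum_\ell\sum_{\alpha\in L_f(S,2)}\varepsilon_{2,\ell}(f,\alpha)>0$. So for some $\ell$ of this type the character $\varepsilon_{2,\ell}$ of $L_f(S,2)$ is trivial, which is (ii).
\end{proof}

\section{Characters of arbitrary order}\label{sec:linnik}

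We return to arbitrary $d\geq3$ and $e$, and now allow the primes to grow slowly with $H$. The argument is Linnik's method for the least nonresidue, in the form used by Duke--Kowalski \cite{DK}. See \cite{LOTZ,LOS} for general Chebotarev theorems of this kind.

\begin{Proposition}\label{prop:linnik}
Fix $S$, $e\geq2$ and $N\geq1$. Suppose that each $f$ in some subset of $\cF_S$ is given a generic character $\chi_f$ unramified outside $S$. Then there is a constant $A_0$ such that all but $o(H^{d+1})$ of these $f$ of height at most $H$ have the following property. For every $t\in\Z/e\Z$ there is a prime $\ell\equiv1\pmod N$ of type $(1,d-1)$ with
\[
\tfrac12(\log H)^{A_0}<\ell\leq(\log H)^{A_0}\qquad\text{and}\qquad\chi_f(\fl)=t.
\]
\end{Proposition}

Consider representations $\psi_f=\Ind_{G_K}^{G_\Q}(\phi\circ\chi_f)$, where $L\subseteq K\subseteq\wt L$ and $\phi$ is a nontrivial complex character of $\Z/e\Z$. Let $\psi_f(n)$ denote the coefficients of the Artin $L$-function, so that $|\psi_f(\ell)|\leq d!$.

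\begin{Lemma}\label{lem:orth}
Choose one such $\psi_f$ for each $f$ of height at most $H$. There is a constant $B=B(d,e,S)\geq1$ such that for each $f$, for all but $H^{d+o(1)}$ of the polynomials $g$, and for all $Y\geq1$,
\[
\sum_{n\text{ squarefree}}\psi_f(n)\overline{\psi_g(n)}\exp(-n/Y)\ll H^BY^{3/4}.
\]
\end{Lemma}

\begin{proof}
Suppose $\psi_f$ and $\psi_g$ share an irreducible constituent $\pi$. By genericity and the maximality of $S_{d-1}$ in $S_d$, the restriction of $\phi\circ\chi_g$ to $G_{\wt L_g}$ has stabilizer exactly $G_{L_g}$. All its conjugates occur in $\pi$, and the kernel of $\pi$ fixes each of them. Hence $\wt L_g$ lies in the field cut out by $\psi_f$, which has bounded degree. So $\Disc g$ lies in one of $O(1)$ square classes. Being squarefree outside $S$, it has $H^{o(1)}$ possible values, and each is taken by $O(H^d)$ polynomials.

For any other $g$, Mackey's formula writes $\psi_f\otimes\overline{\psi_g}$ as a sum of representations induced from characters. These characters are nontrivial, since there is no trivial constituent. Thus $L(s,\psi_f\otimes\overline{\psi_g})$ is a product of entire Hecke $L$-functions, of bounded degree and conductor $H^{O(1)}$. On $\operatorname{Re}s\geq3/4$, the Dirichlet series of our sum is this function times an absolutely convergent Euler product of size $H^{O(1)}$. Mellin inversion on $\operatorname{Re}s=3/4$ and the convexity bound give the result.
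\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linnik}]
Put $A_0=16B$ and $z=(\log H)^{A_0}$. Let $\cP$ be the set of primes $\ell\equiv1\pmod N$ in $(z/2,z]$, so that $P=\#\cP\asymp z/\log z$. By Lemma \ref{lem:types}, we may assume that at least $P/(4d)$ of them have type $(1,d-1)$. Let $\mathcal E$ be the set of such $f$ for which some value $t$ is missed. For $f\in\mathcal E$, there is a nontrivial $\phi$ for which the sum of $\phi(\chi_f(\fl))$ over these primes has absolute value at least $P/(4de)$.

Let $\sigma$ be a $(d-1)$-cycle fixing $\theta$, and let $K_j$ be the fixed field of $\sigma^j$. With $\mu$ the M\"obius function, the class function
\[
\sum_{j\mid d-1}\frac{\mu(j)}j\Ind_{G_{K_j}}^{G_\Q}(\phi\circ\chi_f)
\]
is induced from $\phi\circ\chi_f$ times the indicator function of the generators of $\langle\sigma\rangle$. For $\ell\nmid c_d\Disc f$, its value at $\Frob_\ell$ is therefore $\varphi(d-1)\phi(\chi_f(\fl))$ if $\ell$ has type $(1,d-1)$, and $0$ otherwise. Only $O(\log H)$ primes are excluded. So for some constant $\eta>0$ we can choose $\psi_f$ with
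\[
|p_1|\geq\eta P,\qquad\text{where }p_j=\sum_{\ell\in\cP}\psi_f(\ell)^j.
\]

Let $h$ be least with $Y=z^h\geq H^{8B}$. Then $Y=H^{8B+o(1)}$ and $h\leq\log H$. Let $\mathcal D$ be the set of products of $h$ distinct primes of $\cP$. The sum $\sum_{n\in\mathcal D}\psi_f(n)$ is the coefficient of $x^h$ in $\exp(\sum_j(-1)^{j-1}p_jx^j/j)$. It differs from $p_1^h/h!$ by at most
\[
\frac{|p_1|^h}{h!}\Big(\exp\Big(\sum_{j\geq2}|p_j|(h/|p_1|)^j\Big)-1\Big)=\frac{|p_1|^h}{h!}\,O(h^2/P).
\]
So its absolute value is at least $(\eta P)^h/(2\,h!)$. Choose $\varrho_f$ of modulus $1$ making $\varrho_f\sum_{n\in\mathcal D}\psi_f(n)$ positive. Since $\#\mathcal D\leq P^h/h!$, the Cauchy--Schwarz inequality gives
\[
(\#\mathcal E)^2\,\frac{\eta^{2h}P^h}{h!}\ll\sum_{n\text{ squarefree}}\Big|\sum_{f\in\mathcal E}\varrho_f\psi_f(n)\Big|^2\exp(-n/Y)\ll\#\mathcal E\cdot H^{d+o(1)}Y+(\#\mathcal E)^2H^BY^{3/4}.
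\]
Here we used Lemma \ref{lem:orth}, and the divisor bound for the $g$ that it excludes. As $h!\leq(\log H)^h=Y^{1/A_0}$, the left side is at least $(\#\mathcal E)^2YH^{-1/2-o(1)}$. The last term on the right is at most $(\#\mathcal E)^2YH^{-B}$, so it can be absorbed. We conclude that $\#\mathcal E\leq H^{d+1/2+o(1)}$.
\end{proof}

\section{Lower bounds for $\cN_{m,d}(H,e)$}\label{sec:bounds}

Let $e\mid\gcd(m,d)$, and write $e=e_2e'$ with $e_2$ a power of $2$ and $e'$ odd. Let $S_0$ be the set of primes up to the constant $p_0$ of Lemma \ref{lem:soluble}. If $e'>1$, fix a set $Q$ of more than $d(\#S_0+3)$ primes $q\equiv-1\pmod{e'}$ outside $S_0$. Otherwise let $Q=\emptyset$. Put $S=S_0\cup Q$.

\begin{Proposition}\label{prop:family}
There are a set $\mathcal G\subseteq\cF_S$ of positive lower density, a finite set of primes $S'\supseteq S$, and an integer $N\geq1$ with the following property. For each $f\in\mathcal G$ there are a generic admissible character $\chi$ unramified outside $S'$, a product $b_0$ of distinct primes of $S'$, and an element $t_0\in\Z/e\Z$ such that
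\begin{enumerate}[label=(\roman*)]
\item $C_{b_0f}$ is locally soluble, and $\chi$ has invariants for $b_0$ at all places, with sum $t_0$;
\item if $\ell\notin S'$ has type $(1,d-1)$ and $\ell\equiv1\pmod N$, then the same holds for $b_0\ell$, with sum $t_0-\chi(\fl)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Start with the $f\in\cF_S$ that have a real root, a simple root modulo each $p\in S_0$, and a twin at each $q\in Q$. They have positive lower density by Lemma \ref{lem:density}, and they have a root in $\Q_v$ for all $v\in S\cup\{\infty\}$. We will discard finitely many sets, whose upper densities sum to less than half of this lower density.

Suppose $e_2>1$. By Proposition \ref{prop:quad} and \eqref{eq:rank}, we may assume that $\#L_f(S,e_2)<R$ for some integer $R$. Apply Corollary \ref{cor:bounded}(ii) $R$ times to the primes that are $1$ modulo $e_2$, obtaining sets $\cP_1,\dots,\cP_R$. At step $i$ we use $S\cup\cP_1\cup\dots\cup\cP_{i-1}$ in place of $S$. Every remaining $f$ has a chain $q_1,\dots,q_R$ with $q_i\in\cP_i$.

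Let $N$ be the product of all the primes in the sets $\cP_i$. By Lemma \ref{lem:types}, we may assume that each invertible class modulo $N$ contains a prime of type $(1,d-1)$ from a fixed finite set $\cP_0$ disjoint from $S$. Put $S'=S\cup\cP_0\cup\dots\cup\cP_R$. Proposition \ref{prop:even} gives $q,q',a$ and a character $\chi_2$ with values in $\Z/e_2\Z$. Choose $\ell_0\in\cP_0$ of type $(1,d-1)$ with $\ell_0\equiv a\pmod{qq'}$, and put
\[
b_0=qq'\ell_0,\qquad\Sigma=S_0\cup\{\infty,q,q'\}.
\]
If $e_2=1$, put instead $\chi_2=0$, $N=b_0=1$, $S'=S$ and $\Sigma=S_0\cup\{\infty\}$.

Let $\chi'$ be the character with values in $\Z/e'\Z$ given by Proposition \ref{prop:odd}, or $\chi'=0$ if $e'=1$. Then $\chi=(\chi_2,\chi')$ is generic and admissible. Let $b$ be $b_0$ or $b_0\ell$. We find invariants one component at a time.
\begin{itemize}
\item At $S\cup\{\infty\}$ the invariant is $0$. For $\chi'$ at $Q$ this is Lemma \ref{lem:twin}, and otherwise the local character vanishes.
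\item At $q$ and $q'$ the character $\chi'$ vanishes. By Proposition \ref{prop:even}(ii), $\chi_2$ has the same invariants for both values of $b$.
\item At $\ell_0$, and at $\ell$ if $b=b_0\ell$, Lemma \ref{lem:twist}(i) applies.
\item At every other prime, Lemma \ref{lem:good} applies.
\end{itemize}
In passing from $b_0$ to $b_0\ell$, only the invariant at $\ell$ changes, from $0$ to $-\chi(\fl)$. Finally, $f$ has a root at each place in $S\cup\{\infty\}$ and each prime dividing $b$. So $C_{bf}$ is locally soluble by Lemma \ref{lem:soluble}.
\end{proof}

The case $e=1$ of both theorems follows at once, so we assume $e>1$. Since $f$ is primitive and $b>0$, the polynomial $bf$ determines $f$.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Here $e'=1$. By Proposition \ref{prop:even}(iii), $\chi\bmod2$ corresponds to a class $\alpha\in L_f(S',2)$ outside $\Q^\times L_f^{\times2}$. Apply Corollary \ref{cor:bounded}(i) to $S'$ and the primes that are $1$ modulo $N$. For all $f$ in a subset of $\mathcal G$ of positive lower density, we find a prime $\ell$ as in Proposition \ref{prop:family}(ii), lying in a fixed finite set, with $\chi(\fl)$ odd.

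One of $t_0$ and $t_0-\chi(\fl)$ is odd and so generates $\Z/e\Z$. By Proposition \ref{prop:obstruction}, for $b=b_0$ or $b=b_0\ell$ the locally soluble curve $C_{bf}$ has index divisible by $e$. These $b$ are bounded by a constant $b_{\max}$. Taking $f$ of height at most $H/b_{\max}$ gives $\cN_{m,d}(H,e)\gg H^{d+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $e=\gcd(m,d)$, and apply Proposition \ref{prop:linnik} to $\mathcal G\subseteq\cF_{S'}$. For $\gg X^{d+1}$ polynomials $f\in\mathcal G$ of height at most $X$, we find a prime $\ell\leq(\log X)^{A_0}$ as in Proposition \ref{prop:family}(ii) with $\chi(\fl)=t_0-1$. The curve $C_{b_0\ell f}$ is locally soluble, and it has index $e$ by Proposition \ref{prop:obstruction}. Its height is $O(X(\log X)^{A_0})$. Taking $X$ to be a small multiple of $H/(\log H)^{A_0}$ proves the theorem with $A=(d+1)A_0$.
\end{proof}

\section{The odd part of the index}\label{sec:odd}

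Proposition \ref{prop:family} holds for every $e$, and it involves only bounded primes. The logarithm in Theorem \ref{thm:all} comes entirely from the final prime $\ell$. For $e$ a power of $2$ we could keep $\ell$ bounded, because only the parity of $\chi(\fl)$ matters and Proposition \ref{prop:quad} controls quadratic characters. For an odd prime $p$ we have no count of the characters of $L_f$ of order $p$. We therefore cannot exclude that, for almost all $f$, they vanish at every prime of bounded norm.

\begin{question}
Does Proposition \ref{prop:linnik} hold with $\ell$ confined to a finite set depending only on $d,e,S,N$ and $\eta$, if we allow an exceptional set of upper density $\eta$?
\end{question}

By the proof above, a positive answer would remove the logarithm from Theorem \ref{thm:all} for all $m$ and $d$.

\end{document}
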